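# Exact Nonlinear Resistance and Resistance Noise of Random Resistor Networks Under Biased Percolation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the two-dimensional random resistor network in which Joule heating drives both the breaking and the recovery of resistors. Its scaling laws have so far rested on simulations and a mean-field estimate. We prove three results, each at constant voltage and at constant current. For defects of any finite resistance and any density, the resistance of the infinite network is quadratic in a small bias, with an amplitude that we give exactly. For rare defects and a small thermal change of resistance, we obtain the nonlinear characteristic in closed form at any temperature rise. It is not a power law, and it differs from mean-field theory at leading order: an insulating defect that blocks the current receives only $3(1-2/\pi)^2\approx0.40$ of the mean temperature rise. For rare insulating defects, in a finite bias interval and for polynomially large networks, we determine the variance, the Lorentzian spectrum and the Gaussian or Poisson law of the noise.

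## I. Introduction

Disordered conductors respond nonlinearly to an electrical stress well before they fail. Pennetta, Reggiani, Trefán and Alfinito [1] described this regime by a random resistor network (RRN) whose resistors break and recover at rates set by the local Joule heating. Their simulations of $75\times75$ networks gave $\langle R\rangle/\langle R\rangle_0-1\propto V^\theta$ with $\theta=2.1\pm0.1$, a similar law at constant current with a steeper rise before breakdown, and Lorentzian noise. They explained the quadratic term by inserting the mean temperature into the zero-bias theory of Ref. [2]. Later work extended the simulations to other parameters and sizes and to non-Gaussian noise [3,4].

For frozen disorder, Joule nonlinearity is known to measure a fourth moment of the currents [5]. For independent conductances there are rigorous moment bounds [6] and central limit theorems [7,8]. These results do not apply to the biased steady state, whose distribution is unknown. Its resistors interact through a non-summable dipolar field, and the largest current grows with the size, so an expansion at fixed size does not control large networks. To our knowledge, no law for this state has been proved.

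Here we derive such laws. Theorem 1 fixes the exponent and the amplitude in the thermodynamic limit. Theorem 2 replaces the power law by an explicit characteristic when defects are rare. Theorem 3 treats the fluctuations.

Section II defines the model and collects the electrostatic tools. Section III gives the results for the resistance and then for its fluctuations, each followed by proofs. Section IV concludes.

## II. Model

The sites are $(x,y)$ with $0\le x\le N$ and $1\le y\le N$. The columns $x=0,N$ are perfectly conducting bars. For a resistor $n$, let $g_n$ be its conductance in units of $1/r_0$ and $e_n$ its voltage drop in units of $V/N$. We set $s_n=1$ if it is broken and $s_n=0$ otherwise. A defect has $g_n=\kappa\in[0,1)$. Reference [1] describes defects both as insulating and as having a very high resistance, which corresponds to $\kappa=0$ and to small $\kappa>0$.

We write $\operatorname{av}f=N^{-2}\sum_nf_n$, so that $G\equiv r_0/R=\operatorname{av}(ge^2)$. The heating rule of Ref. [1] reads

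$$T_n=T_0+\Theta\,G^{-\nu}h_n,\qquad h_n=\tfrac12g_ne_n^2+\tfrac14\sum_{l\sim n}g_le_l^2, \tag{1}$$

where $l$ runs over the six neighbours of $n$. With $A$ the heat coupling, $\nu=0$ and $\Theta=AV^2/(2N^2r_0)$ at constant voltage, while $\nu=2$ and $\Theta=Ar_0I^2/(2N^2)$ at constant current.

Missing neighbours are supplied by reflection in the bars and in the lines $y=\frac12,N+\frac12$. The perfect network is then heated uniformly. Its field $\xi$ equals 1 on horizontal and 0 on vertical resistors, and in every configuration

$$\operatorname{av}(\xi h)=G,\qquad \operatorname{av}h\le2G. \tag{2}$$

Time $t$ counts half-iterations. Let $W_{D,R}(T)=\exp(-E_{D,R}/k_BT)$ with $E_D,E_R>0$, and let $U_n(t)$ be independent uniform variables on $[0,1]$.

- At even $t$, an intact resistor breaks if $U_n(t)<W_D(T_n(t))$.
- At odd $t$, a defect recovers if $U_n(t)<W_R(T_n(t))$.
- A resistor intact at $t+1$ has $g_n=\max\{\kappa,\,[1+\alpha(T_n(t)-T_0)]^{-1}\}$, with $\alpha\ge0$.

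The maximum only prevents an intact resistor from conducting less than a defect. We observe $R$ at even times. We write $W_t$ for the function used at step $t$, and $w_t,w_D,w_R$ for values at $T_0$.

For $\kappa>0$, a steady state is any stationary law of the iteration. One exists by compactness and continuity. For $\kappa=0$, the network fails when the bars become disconnected. We use $\langle\cdot\rangle$ for expectation and $\|X\|=\langle X^2\rangle^{1/2}$.

Let $\Pi$ be the orthogonal projection onto the space $\mathcal U$ of gradients of potentials vanishing on the bars. Kirchhoff's laws say that $e-\xi\in\mathcal U$ and $\Pi(ge)=0$. The reflections express $\Pi$ through second differences of the Green function of a $2N\times2N$ torus. Hence

$$|\Pi(l,n)|\le C(1+|l-n|)^{-2}, \tag{3}$$

and $\Pi$ is bounded on $\ell^4$ uniformly in $N$, by the discrete Calderón–Zygmund inequality. For equal or neighbouring resistors at distance $\ell$ from the boundary, $\Pi=\Pi_\infty+O(\ell^{-2})$, where $\Pi_\infty$ is the infinite-lattice kernel.

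**Lemma 1.** *Let $\kappa>0$. There is $q_0>2$, depending only on $\kappa$, such that for conductances $g,g'\in[\kappa,1]$ and $2\le q\le q_0$,*

$$G-G'=\operatorname{av}\big((g-g')ee'\big), \tag{4}$$

$$\operatorname{av}|e-e'|^q\le C\operatorname{av}|(g-g')e'|^q. \tag{5}$$

*Proof.* Equation (4) holds because $e-e'$ is orthogonal to $ge$ and $g'e'$. For (5) we use Meyers' argument [9,7]. We have
$$e-e'=\Pi\big((1-g)(e-e')\big)-\Pi\big((g-g')e'\big).$$
Interpolation between $\ell^2$ and $\ell^4$ gives $(1-\kappa)\|\Pi\|_{q\to q}<1$ for $q$ near 2. ∎

From now on we fix $2<q<\min(q_0,3)$ and put $\delta=(q-2)/6$.

We also need the classical single-defect field [10]. The kernel $\Pi_\infty(l,n)$ equals $\frac12$ for $l=n$, $\frac12-\frac2\pi$ for the two collinear neighbours, and $\pm(\frac12-\frac1\pi)$ for the four perpendicular ones. A defect whose conductance is $\hat\kappa$ times that of a uniform background produces

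$$e^*=\xi+\mu\,\xi_n\Pi_\infty(\cdot,n),\qquad \mu=\frac{2(1-\hat\kappa)}{1+\hat\kappa}. \tag{6}$$

By (1), a vertical defect has the background temperature rise. A horizontal one has this rise multiplied by

$$\omega=\frac{2\hat\kappa}{(1+\hat\kappa)^2}+\frac12\Big[1-\mu\Big(\frac2\pi-\frac12\Big)\Big]^2+\mu^2\Big(\frac12-\frac1\pi\Big)^2. \tag{7}$$

For $\hat\kappa=0$, $\mu=2$ and $\omega=3(1-2/\pi)^2=0.396$.

## III. Results

### A. Resistance

At zero bias the resistors are independent two-state chains. Consider their stationary ensemble on the infinite lattice, with the translation-covariant Kirchhoff field of mean $\xi$. Its conductivity $\sigma(t)$ depends only on the parity of $t$, and the Ohmic resistance is $R_0=r_0/\sigma(0)$. We define:

- $H_n(t)=\sigma(t)^{-\nu}h_n(t)$;
- $\iota_n(t)=1-s_n(t)$ for even $t$, and $\iota_n(t)=-s_n(t)$ for odd $t$;
- $\rho_k=\prod_{t=1-k}^{-1}(1-w_t)$, with $\rho_1=1$;
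- $J_n=(1-\kappa)e_n^{\rm intact}e_n^{\rm broken}$, with all other resistors held fixed.

**Theorem 1.** *Let $\kappa>0$ and fix $\alpha,E_D,E_R,T_0$. There is $C$ such that, for $\Theta\le T_0$ and any choice of steady states,*

$$\limsup_{N\to\infty}\Big|\frac{\langle R\rangle}{R_0}-1-a\Theta\Big|\le C\Theta^{1+\delta}. \tag{8}$$

*The amplitude is the zero-bias average*

$$a=\frac1{\sigma(0)}\sum_n\Big\langle\alpha\,[1-s_n(0)]\,H_n(-1)\,e_n(0)^2+\sum_{k\ge1}\rho_kW'_{-k}(T_0)\,\iota_n(-k)\,H_n(-k)\,J_n(0)\Big\rangle, \tag{9}$$

*where $n$ runs over the two resistors of a unit cell.*

Since $\Theta\propto V^2$ or $I^2$, the exponent is exactly $\theta=2$ whenever $a\ne0$. This excludes at most one value of $\alpha$, because the coefficient of $\alpha$ is positive. Indeed, $\sum_n\langle g_n(-1)e_n(-1)e_n(0)\rangle=\sigma(-1)>0$, so $e_n(-1)e_n(0)\ne0$ with positive probability. Making $n$ intact at time 0 only multiplies $e_n(0)$ by a nonzero factor.

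The first term of (9) is the analogue of the fourth moment of Ref. [5]. The second is the response of the defect population.

We now let $b=E_D/k_BT_0$ be large and allow a large temperature rise. The perfect network heats up by

$$\vartheta=\frac{2\Theta}{1+\sqrt{1+4\alpha\Theta}}\quad(\nu=0),\qquad \vartheta=\frac{\Theta}{1-\alpha\Theta}\quad(\nu=2). \tag{10}$$

Take $\mu$ and $\omega$ at $\hat\kappa=\kappa(1+\alpha\vartheta)$. Put $T_1=T_0+\vartheta$, $T_2=T_0+\omega\vartheta$, $W=W_D(T_1)$ and

$$p_\parallel=W\big(e^{E_R/k_BT_2}-1\big),\qquad p_\perp=W\big(e^{E_R/k_BT_1}-1\big). \tag{11}$$

**Theorem 2.** *Fix $\kappa>0$, $E_R$, $T_0$ and any $\Theta_{\max}$. There are $\beta_0>0$, $b_0$ and $C$ such that, for $\Theta\le\Theta_{\max}$, $\alpha\Theta\le\beta_0$, $b\ge b_0$ and any choice of steady states,*

$$\limsup_{N\to\infty}\Big|\frac{\langle R\rangle}{r_0(1+\alpha\vartheta)}-1-\mu p_\parallel\Big|\le C\gamma\,p_\parallel,\qquad \gamma=b^{-1/4}+(\alpha\Theta)^\delta. \tag{12}$$

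*To the same relative accuracy, the mean fractions of broken horizontal and vertical resistors are $p_\parallel$ and $p_\perp$.*

Mean-field theory assigns the fraction $p_\perp$ to both orientations. It therefore misses the ratio $p_\parallel/p_\perp$, which does not tend to 1 as $b\to\infty$. The defects that raise the resistance are colder than average and heal more slowly.

The defect term has Arrhenius form, so no fixed exponent describes the whole range. The factor $1+\alpha\vartheta$ is subquadratic in $V$ and superquadratic in $I$, in line with the trends in Ref. [1].

The parameters of Ref. [1] ($b\approx6.6$, $\kappa\approx0$) are not known to lie in the proved range, so the following comparison is only indicative. It evaluates the formula in (12), without fitting, at the largest stable biases reported there.

| Bias | $\alpha$ (K$^{-1}$) | $\langle R\rangle/\langle R\rangle_0$ from (12) | Ref. [1] |
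|---|---|---|---|
| 3.0 V | $10^{-3}$ | 1.52 | $1.5\pm0.1$ |
| 2.1 A | $10^{-3}$ | 1.39 | $1.6\pm0.1$ |
| 3.25 V | 0 | 1.26 | $1.3\pm0.1$ |
| 2.65 A | 0 | 1.17 | $1.2\pm0.1$ |

In the next two proofs, $o(1)$ vanishes as $N\to\infty$ with all other parameters fixed.

**Proof of Theorem 1.** A superscript 0 denotes the infinite zero-bias ensemble, driven by the same $U_n(t)$. A hat denotes the $N\times N$ network with conductances $g^0$.

We use three known facts about independent conductances in $[\kappa,1]$:

- all moments of $e^0$ are finite [6];
- $\hat G(t)\to\sigma(t)$ almost surely [11];
- the potential of $e^0-\xi$ is sublinear in mean square [7].

Cutting this potential off near the bars gives a field $e'\in\xi+\mathcal U$ with $\langle\operatorname{av}(e'-e^0)^2\rangle\to0$. Also $\operatorname{av}\,g^0(e'-\hat e)^2=\operatorname{av}(g^0e'^2)-\hat G$, whose mean tends to zero. Interpolating with the $\ell^{q_0}$ bound from (5) gives

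$$\big\langle\operatorname{av}\big(|\hat e-e^0|^2+|\hat e-e^0|^q\big)\big\rangle\to0. \tag{13}$$

*Step 1: the two networks stay close.* A resistor with $U_n<w_t$ ends step $t$ in the same state in both networks. A new disagreement requires $w_t\le U_n<W_t(T_n)$, which has probability at most $C\Theta h_n$.

Let $D(t)=\operatorname{av}|s-s^0|$. By (2), the conditional mean of $D(t+1)$ is at most $(1-w_t)D(t)+C\Theta$. Its conditional variance is $O(N^{-2})$, because the resistors are updated independently. The thermal change of the conductances also has spatial average at most $C\Theta$. Stationarity therefore gives

$$\big\|\operatorname{av}|g-g^0|\big\|\le C\Theta+o(1).$$

Equations (5) and (13), Hölder's inequality and the moments of $e^0$ now yield

$$\big\langle\operatorname{av}\big(|e-e^0|^2+|e-e^0|^q\big)\big\rangle\le C\Theta^{1-\delta}+o(1). \tag{14}$$

By Lemma 1, $|G-\hat G|\le C\operatorname{av}(|g-g^0|\hat e^2)$. Replace $\hat e$ by $e^0$ using (13), and bound the result by $C(\operatorname{av}|g-g^0|)^{3/4}(\operatorname{av}(e^0)^8)^{1/4}$. A further use of Hölder's inequality gives

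$$\|G(t)-\sigma(t)\|^2\le C\Theta^{3/2}+o(1). \tag{15}$$

*Step 2: exact response identities.* Let $\tilde G(s)$ and $\tilde e$ belong to the network with conductances $1-(1-\kappa)s$. Put $\tau=T-T_0$ and $\phi_\alpha(x)=\min\{1-\kappa,\alpha x/(1+\alpha x)\}$. By (4),

$$G(0)-\tilde G(s(0))=-\operatorname{av}\big(\phi_\alpha(\tau(-1))\,[1-s(0)]\,e(0)\tilde e(0)\big). \tag{16}$$

For $k\ge1$ and $\lambda\in[0,1]$, define a process $s^{k,\lambda}$ as follows. It equals $s$ up to time $-k$. At step $-k$ it uses the thresholds $w_{-k}+\lambda\phi_k(\tau_n)$, where $\phi_k(x)=W_{-k}(T_0+x)-w_{-k}$. Afterwards it uses the zero-bias thresholds. Then $s^{1,1}(0)=s(0)$, $s^{k,0}=s^{k+1,1}$, and $s^{k,0}(0)\to s^0(0)$ as $k\to\infty$.

Given the past at time $-k$, the variables $s_n^{k,\lambda}(0)$ are independent. Their means are affine in $\lambda$, with slopes $\rho_k\iota_n\phi_k(\tau_n)$. By (4), breaking $n$ lowers $\tilde G$ by $J_n/N^2$. Differentiating in $\lambda$ and summing over $k$ gives

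$$\langle\tilde G(s(0))\rangle-\langle\hat G(0)\rangle=-\sum_{k\ge1}\rho_k\int_0^1\!d\lambda\,\big\langle\operatorname{av}\big(\phi_k(\tau(-k))\,\iota(-k)\,J(s^{k,\lambda}(0))\big)\big\rangle. \tag{17}$$

Zero-bias steps create no disagreement with $s^0$. Hence the bounds of Step 1 hold for the networks $s^{k,\lambda}(0)$, uniformly in $k$ and $\lambda$.

*Step 3: continuity of $J$.* Let $\Gamma=\nabla(\nabla^*g\nabla)^{-1}\nabla^*$, which has norm at most $1/\kappa$. The effective resistance across $n$ is $Y_n=\Gamma(n,n)\le1/g_n$. The rank-one formula [7] gives

$$J_n=\frac{(1-\kappa)\tilde e_n^2}{1\mp(1-\kappa)Y_n},$$

with the upper sign for intact $n$. The denominator is at least $\kappa$.

From $\Gamma-\Gamma'=-\Gamma(g-g')\Gamma'$ and the Cauchy–Schwarz inequality, $\operatorname{av}|Y-Y'|\le\kappa^{-2}\operatorname{av}|g-g'|$. Moreover, $\hat Y_n$ and $Y_n^0$ both lie between the wired and free resistances of a box around $n$. On a recurrent network these have a common limit [12]. Therefore $\langle\operatorname{av}|Y-Y^0|\rangle\le C\Theta+o(1)$.

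*Step 4: linearization.* Each summand in (16) and (17) has the form $\phi(\tau)\Psi$, where $\Psi$ is quadratic in the fields and
$$|\phi(x)|\le C\min(1,x),\qquad|\phi(x)-\phi'(0)x|\le Cx^2.$$

Let $X$ be 1 plus the sum of $|e^0|$ over $n$ and its neighbours at the two times involved. Let $Z$ be the sum of the absolute deviations from their zero-bias values of all variables in the summand: fields, conductances, states, $Y_n$ and $G$. Add 1 to $Z$ if $n$ touches the boundary. Steps 1–3 give $\langle\operatorname{av}(Z^2+Z^q)\rangle\le C\Theta^{1-\delta}+o(1)$.

If $Z<1$, then $|\tau-\Theta H|\le C\Theta X^2Z$ and $|\Psi-\Psi^0|\le CX^2Z$. If $Z\ge1$, we use
$$|\phi\Psi|\le C\min\{1,\Theta(X+Z)^2\}(X+Z)^2$$
and $\min(1,y)\le y^{q/2-1}$. In both cases

$$|\phi(\tau)\Psi-\phi'(0)\Theta H\Psi^0|\le C\big(\Theta X^4Z+\Theta^2X^6+\Theta^{q/2-1}Z^q\big).$$

The averages of the three terms are $O(\Theta^{(3-\delta)/2})$, $O(\Theta^2)$ and $O(\Theta^{1+2\delta})$, up to $o(1)$. Since $\sum_k\rho_k<\infty$,

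$$\langle G(0)\rangle=\sigma(0)(1-a\Theta)+O(\Theta^{1+\delta})+o(1).$$

By (15), passing from $\langle G\rangle$ to $\langle1/G\rangle$ costs $O(\Theta^{3/2})+o(1)$. ∎

**Proof of Theorem 2.** Put $\beta=\alpha\Theta$ and $g_*=1/(1+\alpha\vartheta)$, so that $\vartheta=\Theta g_*^{1-\nu}$. Take $\beta_0$ small enough that $g_*\ge(1+\kappa)/2$. Both $p_\parallel$ and $p_\perp$ are comparable to $W$, which is exponentially small in $b$. We omit the $o(1)$ terms.

*Step 1: the defect density.* Let $u=(1-s)(g-g_*)$, $d=\operatorname{av}s$, $v=\operatorname{av}u^2$ and

$$z_n=|G-g_*|+\sum_{l\sim n\text{ or }l=n}\big(|e_l-\xi_l|+|g_l-g_*|\big).$$

Lemma 1 gives $\operatorname{av}z^2\le C(d+v)$, and (1) gives $|T_n-T_1|\le C\Theta(z_n+z_n^2)$. Consequently

$$|u_n(t+1)|\le C\min\{1,\beta(z_n+z_n^2)\}\le C\sqrt\beta\,z_n(t),\qquad |W_D(T_n)-W|\le\frac{C(W+z_n^2)}b. \tag{18}$$

To check the second bound, suppose first that $z_n\le b^{-2}$. The Arrhenius exponent then changes by $O(1/b)$. If $z_n>b^{-2}$, both probabilities are at most $\exp[-cb/(1+z_n^2)]\le Cz_n^2/b$.

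Thus $v(t+1)\le C\beta(d+v)$. Breaking raises the conditional mean of $d$ by at most $CW+C(d+v)/b$. Recovery multiplies it by at most $1-w_R$. The conditional variance of $d$ is $O(N^{-2})$. For small $\beta$ and large $b$, stationarity gives

$$\|d\|\le CW,\qquad\|v\|\le C\beta W. \tag{19}$$

*Step 2: most defects are isolated.* Put $L=b^{1/4}$. Call a defect isolated if it is farther than $L$ from the boundary and from all other defects.

By (18) and (19), breakings with $U_n\ge W$ have mean density $O(W/b)$. Each creates at most $CL^2$ pairs of defects within distance $L$. The remaining breakings create such pairs with mean density $O(L^2W^2)$. Recovery destroys each pair with probability at least $w_R$. Hence non-isolated defects have mean density at most $CL^2W/b$.

*Step 3: the field at a defect.* Let $e'$ be the field for conductances $g-u$, which equal $g_*$ on all intact resistors. By (5), $\operatorname{av}|e'-\xi|^2$ and $\operatorname{av}|e'-\xi|^q$ are at most $Cd$. By (5) and Hölder's inequality,

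$$\operatorname{av}(e-e')^2\le C\operatorname{av}(u^2e'^2)\le C\big(v+v^{1-2/q}d^{2/q}\big).$$

The right side has mean at most $C\beta^{2\delta}W$.

Around an isolated defect $n$, the field

$$f=e'-\xi-(1-\hat\kappa)e'_n\Pi_\infty(\cdot,n)$$

is a gradient with zero divergence. Its components are therefore harmonic in the disc $\mathcal B_n$ of radius $L/3$. For $l=n$ or $l\sim n$, the mean-value inequality gives

$$f_l^2\le CL^{-2}\Big(1+\sum_{\mathcal B_n}(e'-\xi)^2\Big).$$

The discs are disjoint, so these errors sum to at most $CL^{-2}N^2d$. Also $e'_n=2(\xi_n+f_n)/(1+\hat\kappa)$. Thus $e'$ differs from (6) at $n$ and its neighbours by $O(\max_l|f_l|)$.

For any defect $n$, let $\epsilon_n$ be the total deviation of $e$ and $g$ from the single-defect values on these seven resistors. The bounds above give $\epsilon^2$ a mean density at most $C(L^{-2}+\beta^{2\delta})W$ on isolated defects. On the others we use $\epsilon_n\le C(1+z_n)$ and Step 2. The Cauchy–Schwarz inequality then yields

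$$\langle\operatorname{av}(s\epsilon)\rangle\le CW\big(L^{-1}+\beta^\delta+Lb^{-1/2}\big)\le C\gamma W. \tag{20}$$

*Step 4: balance.* A horizontal defect recovers with probability $W_R(T_2)+O(\epsilon_n+|G-g_*|)$. By (19), $\langle d\,|G-g_*|\rangle\le CW^{3/2}$. Let $x$ and $x'$ be the mean fractions of horizontal defects at even and odd times. Equations (18)–(20) give

$$x'=x+W+O(W/b),\qquad x=[1-W_R(T_2)]\,x'+O(\gamma W).$$

Hence $x=p_\parallel+O(\gamma W)$. Vertical defects are treated in the same way, with $T_1$ in place of $T_2$.

*Step 5: the conductance.* By (4),

$$G-g_*=-g_*(1-\hat\kappa)\operatorname{av}(s\xi e)+\operatorname{av}\big(u\xi(e-\xi)\big)+\operatorname{av}(u\xi). \tag{21}$$

The first two terms are at most $C(d+v)$ in absolute value. Their means are $-g_*\mu p_\parallel+O(\gamma W)$ and $O(\sqrt\beta\,W)$.

For the third term, a resistor intact at $t+1$ has
$$u_n(t+1)=-\alpha g_*^2(T_n(t)-T_1)+O(\beta z_n^2).$$
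By (2), $\operatorname{av}\,\xi(T-T_1)=\Theta(G^{1-\nu}-g_*^{1-\nu})$. Removing the defects from this sum, we find

$$|\operatorname{av}(u(t+1)\xi)|\le C\beta\big(|G(t)-g_*|+d(t)+v(t)+d(t+1)\big).$$

For small $\beta$, Eq. (21) and stationarity give $\|G-g_*\|\le CW$. The third term therefore has mean $O(\beta W)$. Thus $\langle G\rangle=g_*[1-\mu p_\parallel+O(\gamma W)]$, and inverting $G$ costs $O(W^2)$. ∎

### B. Fluctuations

We now take insulating defects and $\alpha=0$, so that $\vartheta=\Theta$, $\mu=2$ and $\omega=3(1-2/\pi)^2$. The run starts from the perfect network. Let $F(t)=N^2[R(t)/r_0-1]$, set to zero after failure.

For comparison, attach to each horizontal resistor an independent chain, initially intact and driven by the same $U_n(t)$. It breaks with probability $W$ and recovers with probability $W_R(T_2)$. Let $M(t)$ count the broken chains.

**Theorem 3.** *Let $\kappa=\alpha=0$, and fix $E_R$, $T_0$ and any $K\ge1$. There is $\Theta_K>0$, independent of $E_D$ and $N$, with the following property. Let $\Theta\le\Theta_K$, let $b$ be large, and let $(KW)^{-1/2}\le N\le W^{-K}$. Then the network fails before time $W^{-K}$ with probability at most $W^{20K}$. At even times $b^2\le t\le W^{-K}$,*

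$$\langle|F-2M|\rangle\le N^2W^{1.1},\qquad\operatorname{Var}(F-2M)\le N^2W^{1.1}. \tag{22}$$

The variable $M$ is binomial, with mean and variance asymptotic to $N^2p_\parallel$. At fixed $\Theta$ and $b\to\infty$, Eq. (22) therefore gives

$$\frac{\langle R\rangle}{r_0}-1\sim2p_\parallel,\qquad \Sigma\equiv\frac{\operatorname{Var}R}{\langle R\rangle^2}\sim\frac{4p_\parallel}{N^2},\qquad \operatorname{Corr}\big(R(t),R(t+2k)\big)\to[1-W_R(T_2)]^k. \tag{23}$$

The limiting correlation is a single exponential, so its spectrum is a discrete-time Lorentzian. Its corner frequency is set by $T_2$, not by the mean temperature. If $N^2p_\parallel\to\infty$, the standardized fluctuations converge to a Gaussian Markov process. If $N^2p_\parallel$ has a finite limit, $F/2$ becomes Poisson distributed. This regime is strongly nonlinear, since the bias multiplies $\Sigma$ by a factor of order $e^{b\Theta/T_1}$.

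Again as an indication only, the zero-bias defect fraction reported in Ref. [1] gives $\Sigma_0=3.9\times10^{-6}$, against the simulated $(4.0\pm0.1)\times10^{-6}$. At the onset current, (23) gives a relative increase of $\Sigma$ of $6.9\times10^{-3}$. The fitted value is $(6.6\pm0.4)\times10^{-3}$, while $\omega=1$ would give $5.4\times10^{-3}$. At the onset voltage the agreement is poorer: $7.7\times10^{-3}$ against $(11.4\pm0.6)\times10^{-3}$.

For the proof, put $\ell=W^{-1/4}$ and $\varepsilon=\ell^{-2}\log N=O(bW^{1/2})$. Fix an integer $m$, on which constants may depend. A set of resistors is *sparse* if every disc of radius $\ell$ contains at most $m$ of them. A resistor is *alone* if it is farther than $\ell$ from the boundary and from the other members of the sets considered.

**Lemma 2.** *Let $b$ be large and let the defect set $S$ be sparse. Then the currents $j=ge$ are bounded by $C$, and $G=1-O(\ell^{-2})$. If $S\cup\{n\}$ and $S'$ are sparse, breaking $n$ changes $F$ by $O(1)$, and*

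$$\sum_l|\Delta T_l|\le C\Theta\log N,\qquad\sum_{l\in S'}|\Delta T_l|\le C\Theta. \tag{24}$$

*If $n$ is alone, then $\Delta F=2\xi_n+O(\varepsilon)$ and $\sum_{l\in S'\setminus\{n\}}|\Delta T_l|\le C\varepsilon$. If $n$ is also horizontal, $T_n$ is within $O(\varepsilon)$ of $T_1$ before the breaking and of $T_2$ after it.*

*Proof.* Identify the two bars. The current $j$ is the orthogonal projection of $\xi$ onto the divergence-free flows vanishing on $S$. With $\Pi'=1-\Pi$ and $Q=\Pi'|_{S\times S}$, this means

$$j=\xi-\Pi'\zeta,\qquad Q\zeta=\xi|_S,\qquad 1-G=\operatorname{av}(\xi\zeta),$$

with $\zeta$ supported on $S$.

A bridge carries no current. We may therefore replace $S$ by a maximal subset whose removal leaves the graph connected. Its dual bonds then form a forest, each tree having at most $m$ bonds.

Deleting the dual of $n\in S$ splits its tree in two. One part contains neither the upper nor the lower outer face. Summing unit circulations around the faces of that part gives a flow $c$ with $|c_n|=1$, $c=0$ elsewhere on $S$, and $\sum c_l^2\le4m$. For every $\zeta$ supported on $S$,
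$$\zeta_n^2=(c\cdot\Pi'\zeta)^2\le4m\,\zeta\cdot Q\zeta.$$
Thus every principal submatrix of $Q$ with at most $m$ rows is bounded below by $1/(4m^2)$.

Group the defects by linking those within distance $\ell/m$. Each group has at most $m$ members. By (3) and sparseness, the entries of $Q$ between different groups have absolute row sums $O(\varepsilon)$. A Neumann series shows that $Q^{-1}$ has bounded absolute row and column sums. This bounds $\zeta$ and $j$, and gives $1-G\le C|S|/N^2=O(\ell^{-2})$.

If $n$ is a bridge, breaking it changes no current. Otherwise $\zeta$ changes by $\Delta\zeta=j_nQ_+^{-1}1_n$, where $Q_+$ belongs to $S\cup\{n\}$. So $\sum_y|\Delta\zeta_y|\le C$, $\Delta F=O(1)$, and

$$|\Delta T_l|\le C\Theta\Big(N^{-2}+\sum_y\frac{|\Delta\zeta_y|}{(1+|l-y|)^2}\Big).$$

Summation gives (24). If $n$ is alone, then $j=\xi+O(\varepsilon)$ near $n$, and $\Delta\zeta=2\xi_n1_n$ up to $O(\varepsilon)$ in $\ell^1$. The remaining claims follow from (3), (6) and (7). ∎

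**Proof of Theorem 3.**

*Step 1: domination.* Put $w_*=W^{0.95}$. Let $S^+(t)$ be the defect set of independent chains, initially intact and driven by the same $U_n(t)$, with thresholds $w_*$ and $w_R$. Its density is at most $Cw_*$, and $\ell^2w_*=W^{0.45}$.

Choose $m$, depending only on $K$, so that with probability at least $1-W^{20K}$ no disc of radius $\ell$ contains $m$ members of $S^+$ before time $W^{-K}$. This follows from a union bound. We work on this event. Since $|F|\le2N^4$, its complement contributes $O(W^{9K})$ to the sums below.

Choose $\Theta_K$ so that sparse configurations have $T_n\le T_0/0.95$. Then $W_D(T_n)\le w_*$. By induction, the true defects and the broken comparison chains stay in $S^+$. In particular, the network does not fail.

*Step 2: a perturbation dies out.* The Efron–Stein inequality [13] states that
$$\operatorname{Var}(F-2M)\le\tfrac12\sum_{n,\,t'<t}\langle\Delta_{n,t'}^2\rangle,$$
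where $\Delta_{n,t'}$ is the change of $F(t)-2M(t)$ on resampling $U_n(t')$.

Let $\mathcal D$ count the resistors on which the original and resampled networks differ, so $\mathcal D(t'+1)\le1$. Both defect sets lie in the sparse set $S^+\cup\{n\}$. As in path coupling [14], pass from one to the other by changing one resistor at a time.

By (24), breaking multiplies the conditional mean of $\mathcal D$ by at most $1+Cbw_*\log N$. Recovery multiplies it by at most $1-w_R+C\Theta$, which is below $1-w_R/2$ after decreasing $\Theta_K$.

Given the past, the next value $\mathcal D'$ is a sum of independent indicators. Hence, conditionally, $\langle e^{\lambda\mathcal D'}\rangle\le\exp[(e^\lambda-1)\langle\mathcal D'\rangle]$. Iteration with small fixed $\lambda$ gives $\langle e^{\lambda\mathcal D(t)}\rangle-1\le Ce^{-c(t-t')}$. Here $\mathcal D$ is set to zero once the condition of Step 1 fails.

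The comparison chains differ only at $n$ and also merge exponentially fast. Thus

$$\langle|\Delta_{n,t'}|^k\rangle\le C_ke^{-c(t-t')}\quad\text{for every }k\ge1. \tag{25}$$

The terms with $t-t'>b^2$ contribute $O(N^2e^{-cb^2})$, which is negligible.

*Step 3: recent perturbations nearly cancel.* Let $t-t'\le b^2$. Then $\Delta=0$ unless $n$ enters or lies in $S^+$ during $[t-b^2,t]$ in one of the two runs. This event $\mathcal A$ depends only on the variables of $n$ and has probability at most $Cb^2w_*$.

Suppose $n$ is farther than $\ell$ from the boundary. We exclude three events in this time window.

(i) Another resistor within $\ell$ of $n$ belongs to $S^+$. Given the variables of $n$, this has probability at most $Cb^2\ell^2w_*$.

(ii) Event (i) does not occur, but the difference between the runs spreads beyond $n$. By Lemma 2, the conditional probability is at most $Cb^2(bw_*\log N+\varepsilon)$.

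(iii) Event (i) does not occur, $n$ is horizontal, and in one run its state at time $t$ differs from that of its comparison chain.

To bound (iii), note that a recovery variable below $w_R$ makes the two states agree. Such a variable occurs in the window except with probability $O(e^{-cb^2})$. By Lemma 2, a later disagreement requires either a breaking variable within $CbW\varepsilon$ of $W$, or a recovery variable within $C\varepsilon$ of $W_R(T_2)$ while $n\in S^+$. So (iii) has unconditional probability at most $Cb^3w_*\varepsilon$.

Altogether, $\mathcal A$ and one of these events occur with probability at most $Cb^6W^{1.4}$. Outside them, Lemma 2 gives $|\Delta|\le C\varepsilon$. Hölder's inequality and (25) with $k=24$ yield

$$\langle\Delta^2\rangle\le C(b^6W^{1.4})^{11/12}+Cb^2w_*\varepsilon^2\le W^{1.25}.$$

Resistors within $\ell$ of the boundary form a fraction $O(\ell/N)=O(W^{1/4})$. For them, $\langle\Delta^2\rangle\le C(b^2w_*)^{11/12}$. Summing over $n$ and $t'$ gives $O(b^4N^2W^{1.12})$, which proves the variance bound.

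*Step 4: the mean.* Build $S(t)$ one defect at a time. By Lemma 2, a defect adds $2\xi_n+O(\varepsilon)$ to $F$ if it is alone and $O(1)$ otherwise. Away from the boundary, a disagreement with a comparison chain requires $\mathcal A$ together with (i) or (iii). Hence

$$\langle|F-2M|\rangle\le Cb^4N^2w_*\big(\varepsilon+\ell^2w_*+\ell/N\big)\le N^2W^{1.1}.\qquad∎$$

## IV. Conclusions

We have derived laws for the steady state of an RRN with competing biased percolations. In the thermodynamic limit the low-bias exponent is exactly 2, except for at most one value of $\alpha$, and the amplitude is the correlation (9). For rare defects the characteristic is $\langle R\rangle\simeq r_0(1+\alpha\vartheta)(1+\mu p_\parallel)$, with the error bound (12). The temperature of a current-blocking defect, which mean-field theory misses, also fixes the size and the corner frequency of the noise.

These results have limits. The constants in Theorems 1 and 2 depend on $\kappa$, and we have not proved the thermodynamic limit at fixed bias for exactly insulating defects. Theorem 3 covers such defects, but only for $\alpha=0$, $\Theta\le\Theta_K$ and sizes polynomial in $1/W$. The breakdown threshold and the non-Gaussian tails next to it [1,4] remain open.
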